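\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proc}[theorem]{Procedure}
\def\ca#1{{\mathcal{#1}}}
\def\apx{{\upshape\bfseries(*)}\ }

\begin{document}
\title{A Short Proof that $T$-graph Isomorphism\\ is in FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof that $T$-graph Isomorphism is in FPT}
\institute{}
\maketitle

\begin{abstract}
For a tree $T$, the $T$-graphs are the chordal graphs that can be represented
by subtrees of a subdivision of~$T$. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}
and Hlin\v{e}n\'y, and independently Arvind, Nedela, Ponomarenko and Zeman,
proved that their isomorphism problem is in FPT with the parameter~$T$.
Equivalently, chordal graph isomorphism is in FPT with the parameter leafage.
We give a short proof by an elementary reduction to the classical isomorphism
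test for graphs with color classes of bounded size. The reduction needs no
$T$-representation of the input. It uses no PQ-trees, no interval graph
algorithm, no Weisfeiler--Leman refinement and no group computation of its own.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{isomorphism} between graphs $G$ and $H$ is a bijection between their
vertex sets that preserves adjacency and non-adjacency. We write $G\simeq H$ if
one exists. The \emph{graph isomorphism problem}, that of deciding
$G\simeq H$, can be solved in quasipolynomial time~\cite{Babai16}. For
restricted inputs one hopes for more. A problem with input size $n$ and
parameter $k$ is in \emph{FPT} if it can be solved in time
$f(k)\cdot n^{\ca O(1)}$ for a computable function~$f$, and in \emph{XP} if the
exponent is also allowed to depend on~$k$.

A graph is \emph{chordal} if it has no induced cycle of length four or more.
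Equivalently, its vertices can be represented by subtrees of a tree so that
adjacency means sharing a node~\cite{Gavril}. If the host tree can be chosen as
a subdivision of a given tree $T$, the graph is a \emph{$T$-graph}~\cite{BHT}.
The smallest possible number of leaves of the host tree is the \emph{leafage}
of the graph~\cite{LMW}. Leafage at most two gives the interval graphs, whose
isomorphism can be tested in linear time. Without a bound on the leafage, the
problem is as hard as general graph isomorphism~\cite{LB}.

A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y gave an FPT
algorithm for the case that $T$ is a star $S_d$~\cite{AH20}, then an XP
algorithm for all trees~\cite{AHfull}, and finally an FPT algorithm for all
trees~\cite{AH22}. The last one splits the graph into interval fragments by a
seven-step recursive procedure. It computes how the automorphisms of each
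fragment act on a family of marked cliques, and combines the results in a tower
of groups. The middle step rests on PQ-trees and on a second tower of groups,
and is the subject of a separate paper~\cite{AHsets}.
Independently, Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ} reached the
same theorem by analyzing the two-dimensional Weisfeiler--Leman coloring of a
chordal graph. This leads them to hypergraphs of order three, for which they
develop a new group-theoretic algorithm. We know of no other proof.

\paragraph{\textbf{New contribution.}}
We prove the full theorem of~\cite{AH22} (Theorem~\ref{thm:main} below) by a
direct reduction to the isomorphism of graphs with bounded color classes. The
algorithm of Babai and of Furst, Hopcroft and Luks for that problem, which
underlies both earlier proofs, is called as a black box. Beyond it, we use only
textbook facts about chordal graphs.

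Informally, we delete certain simplicial vertices in rounds, which divides the
graph into levels (Section~\ref{sec:decom}). We then cut off the parts whose
vertices have nested neighborhoods outside the part. Such a part can be
classified recursively and replaced by a single weighted vertex. What remains
is covered by at most $d$ cliques on each level, where $d$ is the number of
leaves of~$T$. Within a clique, a short list of numbers identifies a vertex up
to a bounded number of twin classes. So, after twins are merged, all color
classes have bounded size (Section~\ref{sec:tools}). Section~\ref{sec:alg}
assembles the algorithm.

Several ingredients come from earlier work. Deleting all simplicial vertices in
rounds is the evaporation sequence of H\'ebert-Johnson, Lokshtanov and
Vigoda~\cite{HLV}, and Lemma~\ref{lem:limb}(a) adapts its basic property. We
delete only some of these vertices, essentially the moplexes of Berry and
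Bordat~\cite{BB}; compare the use of leaf cliques in~\cite{AH22}. Nested
attachments, and the covering of the attachments to a clique by $d$ chains,
appear in \cite{CTVZ,AH20,AH22,ANPZ}. Charging subgraphs to branching nodes of
$T$, as in Lemma~\ref{lem:core}, and the removal of twins are used
in~\cite{ANPZ}. Two steps appear to be new. The recursive contraction of nested
parts replaces all work with interval graphs. The coloring of
Lemma~\ref{lem:signature} replaces the algorithms for set families and
hypergraphs.

Two routine statements, marked \apx below, are proved in the Appendix.

\section{Structure and decomposition of $T$-graphs}\label{sec:decom}

Throughout, $T$ is a tree with at most $d$ leaves, where $d\ge2$. We write
$N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex. For a
vertex set $D$, we let $N[D]=\bigcup_{v\in D}N[v]$ and $N(D)=N[D]\setminus D$.
Two vertex sets are \emph{apart} if they are disjoint and no edge joins them.
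Note that induced subgraphs of $T$-graphs are again $T$-graphs.

\paragraph{\textbf{Cliques in a $T$-graph.}}
Let a $T$-graph $G$ be represented by subtrees $T_v$, $v\in V(G)$, of a
subdivision $T'$ of~$T$. The representation serves the analysis only. The tree
$T'$ has at most $d$ leaves, and hence at most $d-2$ \emph{branching nodes},
that is, nodes of degree at least three. If $D\subseteq V(G)$ is connected,
then $T_D=\bigcup_{v\in D}T_v$ is a subtree. Connected sets that are apart have
disjoint subtrees.

For a clique $K$, the subtrees $T_s$, $s\in K$, have a common node by the Helly
property. To \emph{root at $K$} means to make such a node the root of~$T'$. We
then denote by $p(x)$ the node of $T_x$ closest to the root, and write
$x\preceq y$ if $p(x)$ lies on the path from the root to~$p(y)$. A \emph{ray}
is the set of all vertices $x$ for which $p(x)$ lies on one given path from the
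root to a leaf. At most $d$ rays cover $V(G)$, and any two vertices of a ray
are comparable in~$\preceq$.

\begin{lemma}\label{lem:ray}
Root at a clique $K$, and let $x\preceq y$.
\begin{enumerate}
\item[(a)] We have $N[y]\cap K\subseteq N[x]$.
\item[(b)] If $D$ is connected, contains $y$ and is apart from $\{x\}$, then
$N(D)\cap K\subseteq N[x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subtree that contains the root and meets $T_y$ contains $p(y)$, and so
also~$p(x)$. For (a), apply this to $T_s$, where $s\in N[y]\cap K$. For (b),
apply it to $T_s\cup T_D$, where $s\in N(D)\cap K$, and note that
$p(x)\notin T_D$.\qed
\end{proof}

The \emph{traces} on a clique $K$ are the sets $N[w]\cap K$ for $w\in V(G)$.
For $v\in K$, let $\ca M(v)$ be the family of the inclusion-minimal traces
among those containing~$v$. The \emph{signature} of $v$ in $K$ is the multiset
of the sizes of the members of~$\ca M(v)$.

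\begin{lemma}\label{lem:signature}
Let $K$ be a clique in a $T$-graph. The vertices with a given signature in $K$
have at most $d^{\,d}$ distinct closed neighborhoods.
\end{lemma}
\begin{proof}
Root at~$K$. By Lemma~\ref{lem:ray}(a), the traces of the vertices of one ray
form a chain, so an antichain of traces has at most $d$ members. Hence
$|\ca M(v)|\le d$, and there are at most $d$ traces of each size. A signature
therefore leaves at most $d^{\,d}$ choices for $\ca M(v)$. Finally, $\ca M(v)$
determines $N[v]$, because $w\in N[v]$ if and only if $N[w]\cap K$ contains a
member of $\ca M(v)$.\qed
\end{proof}

\paragraph{\textbf{Decomposing $T$-graphs.}}
A vertex is \emph{simplicial} if its neighborhood is a clique. We call a
simplicial vertex $v$ of a graph $H$ an \emph{end vertex} if $H$ is complete,
or if some vertex $w\notin N[v]$ is adjacent to all non-simplicial neighbors
of~$v$.

\begin{lemma}\label{lem:end}\apx
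Every nonempty chordal graph has an end vertex.
\end{lemma}

\begin{proc}\label{proc:decom}\rm
The input is a connected chordal graph~$G$.
\begin{enumerate}
\item Let $H_1=G$. As long as $H_i$ is nonempty, let $L_i$ be the set of its
end vertices, and let $H_{i+1}=H_i-L_i$. This partitions $V(G)$ into nonempty
\emph{levels} $L_1,\dots,L_h$. A vertex of $L_i$ is said to have level~$i$.
\item For $v\in L_i$, let $K_v=N[v]\cap V(H_i)$, which is a clique. Let $D_v$
be the vertex set of the component of $G[L_1\cup\dots\cup L_i]$ that
contains~$v$. We call $D_v$ a \emph{limb} of level~$i$.
\item Call a limb $D\ne V(G)$ \emph{nested} if the sets $N(x)\setminus D$,
$x\in D$, form a chain under inclusion. {\bf Output} the inclusion-maximal
nested limbs, called the \emph{pieces} of~$G$, and the \emph{core}~$Z$, which
consists of the vertices lying in no piece.
\end{enumerate}
\end{proc}

The procedure runs in polynomial time. It makes no choices, so isomorphisms
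preserve everything it computes.

By definition, two limbs are apart unless one contains the other, and distinct
limbs of the same level are apart. The only limb of level $h$ is $V(G)$, and
all other limbs avoid~$L_h$. Consequently, the pieces are pairwise apart, the
core contains $L_h$, and $\emptyset\ne N(D)\subseteq Z$ for every piece~$D$.

\begin{lemma}\label{lem:limb}
Let $v\in L_i$ and $D=D_v$.
\begin{enumerate}
\item[(a)] We have $K_v=N[D]\cap V(H_i)$. In particular, $K_v$ is determined
by~$D$, and $N(D)\subseteq K_v$ is a clique.
\item[(b)] If $i<h$, then some vertex $w\notin N[D]$ is adjacent to all of~$N(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y\in N[D]\cap V(H_i)$, $y\neq v$. Take a shortest $v$--$y$ path among
those with all inner vertices in~$D$. This path is induced. Suppose that it has
an inner vertex, and choose one, $z$, of least level $j$, so $j\le i$. The two
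neighbors of $z$ on the path lie in $H_j$ and are non-adjacent, although $z$ is
simplicial in~$H_j$. Hence the path is a single edge and $y\in K_v$. The
opposite inclusion is trivial. For the last assertion, note that all vertices
of $N(D)$ have level greater than~$i$.

(b) Since $i<h$, the graph $H_i$ is not complete. Let $w\in V(H_i)\setminus K_v$
witness that $v$ is an end vertex of~$H_i$. By (a), $w\notin N[D]$, and every
$s\in N(D)$ is a neighbor of $v$ in~$H_i$. If $s$ were simplicial in $H_i$,
then $s$ and $v$ would have the same closed neighborhood there, so $s$ would be
an end vertex too. But $s\notin L_i$. Hence $s$ is non-simplicial, and thus
adjacent to~$w$.\qed
\end{proof}

Part (b) is the reason for deleting only end vertices. It forces every limb of
level $i<h$ that is not nested to use up a branching node.

\begin{lemma}\label{lem:core}
If $G$ is a connected $T$-graph, then for each $i$ there are at most $d$
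distinct cliques $K_v$ with $v\in Z\cap L_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:limb}(a) it suffices to count the limbs $D=D_v$ with
$v\in Z\cap L_i$. There is only one for $i=h$, so let $i<h$. As $v$ lies in no
piece, $D$ is not nested. Choose $x,y\in D$ such that $N(x)\setminus D$ and
$N(y)\setminus D$ are incomparable.

Root at the clique $N(D)\cup\{w\}$, with $w$ from Lemma~\ref{lem:limb}(b). By
Lemma~\ref{lem:ray}(a), neither $x\preceq y$ nor $y\preceq x$. So the lowest
common ancestor $q$ of $p(x)$ and $p(y)$ has at least two children. It lies on
the path between $p(x)$ and $p(y)$, and hence in~$T_D$. It is not the root,
since the root lies in $T_w$, which is disjoint from~$T_D$. Thus $T_D$ contains
a branching node, namely~$q$. Distinct limbs of level $i$ have disjoint
subtrees, so we have counted at most $d-2$ limbs.\qed
\end{proof}

\section{Bounded color classes}\label{sec:tools}

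From now on, graphs carry arbitrary (not necessarily proper) vertex colorings,
and isomorphisms have to preserve the colors. The following classical result is
the only isomorphism algorithm that we use.

\begin{theorem}[Babai~\cite{Babai79}; Furst, Hopcroft and Luks~\cite{FHL}]
\label{thm:babai}
There is a computable nondecreasing function $f$ such that isomorphism of
colored $n$-vertex graphs in which every color occurs at most $b$ times can be
decided in time $f(b)\cdot n^{\ca O(1)}$.
\end{theorem}

It is convenient to allow twins and edge weights. A \emph{colored matrix} is a
symmetric integer matrix whose indices are colored. An isomorphism of colored
matrices is a bijection between their index sets that preserves colors and
entries. A colored matrix is \emph{$b$-bounded} if, for each color, the indices
of that color have at most $b$ distinct rows.

\begin{corollary}\label{cor:matrix}\apx
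Isomorphism of $b$-bounded colored matrices of input size $m$ can be decided in
time $f(b^2)\cdot m^{\ca O(1)}$.
\end{corollary}

\paragraph{\textbf{The matrix of a decomposition.}}
Let $G$ be a connected chordal graph with a coloring $c$, decomposed by
Procedure~\ref{proc:decom}. For a vertex $x$ of a piece $D$, let
$e(x)=|N(x)\setminus D|$. We denote by $\widehat D$ the graph $G[D]$ in which
each vertex $x$ has the color $(c(x),e(x))$. The \emph{type} of $D$ is the
isomorphism class of~$\widehat D$.

The colored matrix $M=M_G$ has one index for each core vertex and one for each
piece. For $u,v\in Z$ and pieces $D,D'$, its entries are
\[
M(u,v)=|\{u\}\cap N[v]|,\qquad M(v,D)=M(D,v)=|D\cap N[v]|,\qquad M(D,D')=0 .
\]
The two kinds of indices get different colors, as follows.
\begin{itemize}
\item The color of $v\in Z$ consists of $c(v)$, the level of $v$, and the
signature of $v$ in~$K_v$ (with traces taken in the whole graph~$G$).
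\item The color of a piece $D$ consists of its type and the least level of a
vertex in~$N(D)$.
\end{itemize}

\begin{proposition}\label{prop:faithful}
Connected colored chordal graphs $G$ and $G'$ are isomorphic if and only if
$M_G$ and $M_{G'}$ are isomorphic.
\end{proposition}
\begin{proof}
The construction makes no choices, which gives the `only if' direction. For the
converse, we first show that every core vertex $s$ and every vertex $x$ of a
piece $D$ satisfy
\begin{equation}\label{eq:edge}
x\in N(s)\quad\iff\quad \bigl|\{y\in D: e(y)\ge e(x)\}\bigr|\le M(s,D).
\end{equation}
Denote the set on the right by~$Y$. Since $D$ is nested, $e(y)\ge e(x)$ holds
exactly when $N(y)\setminus D\supseteq N(x)\setminus D$. So if $x\in N(s)$,
then $Y\subseteq D\cap N(s)$. If $x\notin N(s)$, then every $y\in D\cap N(s)$
has $e(y)>e(x)$, and so $D\cap N(s)\subseteq Y\setminus\{x\}$. This
proves~\eqref{eq:edge}.

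Now let $\varphi$ be an isomorphism from $M_G$ to~$M_{G'}$. It maps the core of
$G$ isomorphically onto the core of $G'$, and it maps each piece $D$ to a piece
of the same type. For each $D$, choose any isomorphism from $\widehat D$ to
$\widehat{\varphi(D)}$. Together with $\varphi$ on the core, these maps form a
color-preserving bijection $V(G)\to V(G')$. It is an isomorphism on the core
and on each piece, and there are no edges between distinct pieces. It also
preserves the right-hand side of~\eqref{eq:edge}, and thus the adjacency
between the core and the pieces.\qed
\end{proof}

\begin{proposition}\label{prop:bounded}
If $G$ is a connected colored $T$-graph, then $M_G$ is $d^{\,d+1}$-bounded.
\end{proposition}
\begin{proof}
The row of a core vertex $v$ depends only on $N[v]$. The color of $v$ leaves at
most $d$ choices for $K_v$ by Lemma~\ref{lem:core}. Each of them leaves at most
$d^{\,d}$ choices for $N[v]$ by Lemma~\ref{lem:signature}.

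Next consider a piece $D$, and let $s\in N(D)$ have the least level, say~$i$.
The set $N(D)$ is a clique of $H_i$ containing $s$, so $N(D)\subseteq K_s$.
Since $s\in Z\cap L_i$, the color of $D$ leaves at most $d$ choices for~$K_s$.
As $d^2\le d^{\,d+1}$, it remains to show that, for a fixed clique $K$, the
pieces $D$ of one type with $N(D)\subseteq K$ have at most $d$ distinct rows.

Root at $K$, and choose in each of these pieces $D$ a vertex $x_D$
minimizing~$e$. We show that two distinct pieces $D,D'$ whose chosen vertices
lie in one ray have equal rows. Say $x_D\preceq x_{D'}$. Then
Lemma~\ref{lem:ray}(b) gives
\[
N(D')\ \subseteq\ N(x_D)\setminus D\ \subseteq\ N(D).
\]
Since $D$ is nested, $|N(D)|$ is the maximum of $e$ on $D$, which depends only
on the type. So $|N(D')|=|N(D)|$, and both inclusions are equalities. By the
choice of $x_D$, the function $e$ is then constantly $|N(D)|$ on~$D$. The same
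holds on $D'$, which has the same type. Hence both rows have the entry
$|D|=|D'|$ in the columns of $N(D)=N(D')$, and zero elsewhere.\qed
\end{proof}

\section{Main algorithm}\label{sec:alg}

We can now prove the main theorem of~\cite{AH22} and its reformulation in terms
of leafage.

\begin{theorem}\label{thm:main}
There is an algorithm, running in FPT time with the tree $T$ as the parameter,
which receives two arbitrary graphs $G_1$ and $G_2$ and either decides whether
$G_1\simeq G_2$, or reports that at least one of them is not a $T$-graph. Its
answer is always correct.
\end{theorem}

\begin{corollary}\label{cor:leafage}
Isomorphism of chordal graphs is in FPT with the leafage as the parameter.
\end{corollary}

Both follow from the next statement, which is phrased to suit the recursion.

\begin{theorem}\label{thm:classify}
Suppose we are given $d\ge2$ and a list of connected colored chordal graphs
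with $n$ vertices in total. In time $f(d^{\,2d+2})\cdot n^{\ca O(1)}$ one can
either partition the list into isomorphism classes, or correctly report that
one of its graphs has leafage greater than~$d$.
\end{theorem}
\begin{proof}
There is nothing to do for the empty list. Otherwise we proceed as follows.
\begin{enumerate}
\item Run Procedure~\ref{proc:decom} on every graph of the list.
\item\label{it:rec} Collect the graphs $\widehat D$, for all pieces $D$ of all
these graphs, in one new list, and make a single recursive call on it. If the
call reports leafage greater than $d$, report the same and stop. Otherwise
number the returned classes, and use these numbers as the types.
\item\label{it:check} Build $M_G$ for every graph $G$ of the given list. If one
of the matrices is not $d^{\,d+1}$-bounded, report leafage greater than $d$ and
stop.
\item\label{it:test} Compare all pairs of these matrices by
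Corollary~\ref{cor:matrix}, and output the resulting partition.
\end{enumerate}
Every core is nonempty, so the new list has fewer than $n$ vertices and we may
argue by induction on~$n$. A report in Step~\ref{it:rec} is correct because
passing to an induced subgraph does not increase the leafage. A report in
Step~\ref{it:check} is correct by Proposition~\ref{prop:bounded}. The partition
in Step~\ref{it:test} is correct by Proposition~\ref{prop:faithful}.

There are at most $n$ calls on nonempty lists, and each lengthens the vertex
colors by only one number. Apart from its recursive call, each of them does
polynomial work and applies Corollary~\ref{cor:matrix} at most $n^2$ times,
with $b=d^{\,d+1}$. This gives the stated running time.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main} and Corollary~\ref{cor:leafage}]
Chordality can be tested in linear time~\cite{RTL}, and a graph that fails the
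test is not a $T$-graph. So assume that $G_1$ and $G_2$ are chordal. Give all
vertices the same color, and apply Theorem~\ref{thm:classify} to the list of
the components of both graphs, with $d$ the number of leaves of $T$ (or $d=2$
if $T$ is a single node). If leafage greater than $d$ is reported, then $G_1$
or $G_2$ is not a $T$-graph. Otherwise $G_1\simeq G_2$ if and only if each
class contains equally many components of $G_1$ and of~$G_2$.

For the corollary, try $d=2,3,\dots$ until a partition is returned. This
happens at the latest when $d$ is at least the leafage of both graphs.\qed
\end{proof}

\section{Conclusions}\label{sec:conclu}

We have reduced the isomorphism problem for $T$-graphs, with polynomially many
calls, to that for graphs with color classes of size at most $d^{\,2d+2}$.
Interval graphs need no separate treatment. For them the core is just the
clique $L_h$, and the recursion handles the rest.

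The gain is in simplicity, and we claim no improvement in running time over
\cite{AH22,ANPZ}. It would be interesting to know whether a reduction of this
kind can produce color classes of size polynomial in~$d$. Doing without
Theorem~\ref{thm:babai} altogether seems harder. Already $S_d$-graph
isomorphism contains the isomorphism problem for posets of width $d$, and the
known efficient algorithm for the latter goes through that
theorem~\cite{AHfull}.

\appendix

\section{Additions to Section~\ref{sec:decom}}

\begin{proof}[of Lemma~\ref{lem:end}]
In a complete graph every vertex is an end vertex. For any other chordal graph,
take a clique tree~\cite{Gavril}. This is a tree on the maximal cliques in
which the cliques containing any given vertex form a subtree. Let $C$ be a leaf
with the neighbor $C'$, and choose $v\in C\setminus C'$ and
$w\in C'\setminus C$. A vertex of $C\setminus C'$ lies in no maximal clique
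other than $C$, so it is simplicial with the closed neighborhood~$C$. Hence $v$
is simplicial and $w\notin N[v]$. Moreover, all non-simplicial neighbors of $v$
lie in $C'$, and so they are adjacent to~$w$.\qed
\end{proof}

\section{Additions to Section~\ref{sec:tools}}

\begin{proof}[of Corollary~\ref{cor:matrix}]
Call two indices of a colored matrix $M$ \emph{twins} if they have the same
color and the same row. Since $M$ is symmetric, $M(x,y)$ depends only on the
twin classes $X\ni x$ and $Y\ni y$, and we denote it by $M(X,Y)$. Thus two
colored matrices are isomorphic if and only if some bijection between their
twin classes preserves the colors, the cardinalities and the values $M(X,Y)$.

We encode these data by a colored graph with two kinds of vertices, which get
different colors. Each twin class $X$ is a vertex, colored by the triple of its
color in $M$, of $|X|$ and of $M(X,X)$. For each pair of distinct classes $X,Y$
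there is one more vertex, adjacent exactly to $X$ and~$Y$. It is colored by
$M(X,Y)$ together with the unordered pair of the colors of $X$ and~$Y$. The
isomorphisms between two such graphs correspond exactly to the bijections
above. If $M$ is $b$-bounded, then every color occurs at most $b^2$ times, and
Theorem~\ref{thm:babai} applies.\qed
\end{proof}

\end{document}
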